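\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\e{\varepsilon}
\newcommand\cP{\mathcal P}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short enumeration for a depth 2 and an infinite stack]{A short enumeration of the permutations generated by a depth 2 stack and an infinite stack in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Elder, Lee and Rechnitzer. The permutations that a stack of depth 2 followed by an infinite stack can generate correspond bijectively to the words of an unambiguous context-free language, with three letters for each entry, and their generating function is
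\[
\frac{(1+q)\left(1+5q-q^2-q^3-(1-q)\sqrt{(1-q^2)(1-4q-q^2)}\right)}{8q},
\]
where $q=C(t)-1$ and $C$ is the Catalan series. We write runs of the machine as Dyck words with two kinds of opening letter. One induction then shows that the encoding is injective, and the count is done by hand: the series above is $F-tF^2$, where $F=C(2t/C(t))$.
\end{abstract}
\maketitle

\section{Introduction}

A permutation $\sigma$ \emph{avoids} a permutation $\tau$ if no subsequence of $\sigma$ has its entries in the same relative order as $\tau$. Thus $32541$ avoids $312$, while $4132$ does not. Knuth \cite{Knuth} found that the outputs of a single stack on the input $12\dots n$ are the permutations avoiding $312$, and that their generating function is the Catalan series
\[
C(t)=\frac{1-\sqrt{1-4t}}{2t}.
\]

Networks of bounded capacity lead to regular languages, by work of Atkinson, Livesey and Tulley \cite{ALT}. Two unbounded stacks are much harder. Albert and Bousquet-M\'elou \cite{AB} obtained functional equations for two stacks in parallel, and Elvey Price and Guttmann \cite{EPG} studied two stacks in series numerically.

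This article concerns the set $\cP$ of permutations generated by two stacks in series when the first has depth 2 and the second is infinite. Elder \cite{Elder} characterised $\cP$ by 20 avoided patterns; Elder and Goh \cite{EG} showed that no finite list suffices for any larger finite depth. Elder, Lee and Rechnitzer \cite{ELR} put $\cP$ in bijection with an unambiguous context-free language and found its generating function. They prove injectivity by a case analysis of several pages. They then verify a pushdown automaton with nine states, convert it to a grammar, and solve the resulting 57 equations in Maple. They ask whether the generating function can be reached more easily. We know of no other proof of their theorem.

Here we prove the whole theorem, including the asymptotic formula, without using any result of \cite{Elder} or \cite{ELR} and without a computer. The main step is Lemma~\ref{lem:unique}, which replaces the case analysis. It strengthens injectivity to a statement about prefixes and arbitrary starting configurations, and the stronger statement has a short inductive proof. The bijection is Theorem~\ref{thm:bijection}, and Proposition~\ref{prop:pda} shows that the language is unambiguous context-free. The generating function, Theorem~\ref{thm:gf}, comes directly from the bijection, by way of one quadratic and one linear equation.

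\section{Acknowledgements}

Two ideas are borrowed. Keeping one token in the small stack, so that each step is a choice between two tokens, comes from Elder's generating algorithm \cite[Section~3]{Elder}. The exchange of moves in Lemma~\ref{lem:exist} is that of \cite[Lemma~3.5]{ELR} in different notation, and is foreshadowed by Rules~3.1 and~3.2 of \cite{Elder}. Accordingly, the language we arrive at is the one defined in \cite{ELR}. The contributions of this article are the proof of uniqueness, the simpler description of an automaton, and the direct count. Numbered references to \cite{ELR}, and the description of its proof above, follow the arXiv version.

\section{Choosing one word for each permutation}\label{sec:bijection}

Call the depth 2 stack $A$ and the infinite stack $B$. As in \cite{ELR}, the move $\rho$ takes a token from the input to $A$, the move $\lambda$ takes one from $A$ to $B$, and $\mu$ takes one from $B$ to the output. A \emph{run} on $n$ tokens is a legal sequence of $3n$ moves that carries $1,\dots,n$ from the input to the output. The moves $\rho$ and $\mu$ act on disjoint parts of the machine, so they commute. Hence every permutation in $\cP$ is the output of a run with no factor $\rho\mu$. Let $\cR$ be the set of such runs.

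It is convenient to let the input $1,2,3,\dots$ go on for ever. By a \emph{configuration} we mean a state of the machine with exactly one token in $A$, called the \emph{held} token. In the \emph{initial} configuration, $1$ is held and $B$ is empty. We move between configurations using $\mu$ and two kinds of \emph{push}:
\begin{itemize}
\item the \emph{pass} $p=\rho\lambda$ pushes the next input token onto $B$ and keeps the held token;
\item the \emph{swap} $s=\lambda\rho$ pushes the held token onto $B$ and holds the next input token.
\end{itemize}
Put $\bar p=s$ and $\bar s=p$. From a given configuration, if $x\in\{p,s\}$ pushes $a$ and holds $b$, then $\bar x$ pushes $b$ and holds $a$, and the two leave the same input.

\begin{defn}[Balanced and complete words]
A word over $\{p,s,\mu\}$ is \emph{balanced} if it is well bracketed when pushes are read as opening brackets and $\mu$ as a closing bracket. It is \emph{complete} if it is balanced and its last push, if it has one, is $s$. We write $\cC$ for the set of balanced words containing no $s$, including the empty word $\e$.
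\end{defn}

A push is matched with the $\mu$ that outputs its token. A word in $\cC$ carries some tokens from the input to the output without disturbing those already in the stacks, so its output depends only on the remaining input.

\begin{lem}\label{lem:translate}
There is a bijection $r\mapsto\hat r$ from $\cR$ to the set of complete words such that $\hat r$, applied to the initial configuration, has the same output as $r$.
\end{lem}

\begin{proof}
Let $r\in\cR$. After its first letter, which is $\rho$, the word $r\rho$ splits into pieces of the forms $\rho\lambda\mu^j$ and $\lambda\mu^j\rho$ with $j\geq0$. Indeed, suppose that $A$ contains one token and the next letter is not $\mu$. If it is $\rho$, then $A$ becomes full, so $\lambda$ follows, and we include in the piece all the letters $\mu$ that come next. If it is $\lambda$, then $A$ becomes empty, so only $\mu$ can occur before the next $\rho$. In both cases we reach the end of the word or return to the same situation.

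Define $\hat r$ by replacing these pieces with $p\mu^j$ and $s\mu^j$ respectively, which have the same effect. It is balanced because $B$ starts and ends empty, and complete because the last piece, if any, ends in $\rho$. Conversely, a nonempty complete word factors uniquely into words $p\mu^j$ and $s\mu^j$. Undoing the replacement and moving the final $\rho$ to the front gives its unique preimage in $\cR$.
\end{proof}

\begin{defn}[Reduced words and $\cL$]
A word over $\{p,s,\mu\}$ is \emph{reduced} if it has no factor of the form
\begin{equation}\label{eq:bad}
x\,d\,s\,\mu\qquad\text{with } x\in\{p,s\} \text{ and } d\in\cC.
\end{equation}
Let $\cL$ be the set of runs $r\in\cR$ for which $\hat r$ is reduced.
\end{defn}

For example, the complete words $ps\mu\mu$ and $s\mu s\mu$ both output $12$, and only the second is reduced. In terms of $r$, the factors \eqref{eq:bad} read $\rho\lambda w\lambda\mu$ and $\lambda\rho w\lambda\mu$, begun with one token in $A$, where $w$ is a run that needs only depth 1 in $A$. So $\cL$ is the language of \cite[Definition~3.6]{ELR}.

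\begin{lem}\label{lem:exist}
Every permutation in $\cP$ is the output of a complete reduced word.
\end{lem}

\begin{proof}
For $x\in\{p,s\}$ and $d\in\cC$, the words $xds\mu$ and $\bar xd\mu s$ have the same effect on any configuration. To see this, say that $x$ pushes $b$ and holds $a$. Then each word produces the output of $d$ followed by $a$, leaves $b$ on top of the earlier contents of $B$, and ends by holding the next input token.

Among the complete words with a given output, choose one that minimises the sum of the positions of the letters $\mu$. It is reduced, since replacing a factor $xds\mu$ by $\bar xd\mu s$ would keep it complete and lower that sum.
\end{proof}

\begin{lem}\label{lem:unique}
Let $u$ and $v$ be reduced words that can be applied to the same configuration. Suppose that $u$ outputs every token that it pushes, and that the output of $u$ is a prefix of the output of $v$. Then $u$ is a prefix of $v$.
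\end{lem}

\begin{proof}
We use induction on $|u|+|v|$, for all configurations at once. We may assume that $u\neq\e$. Then $u$ has nonempty output, and hence so does $v$. If they have the same first letter, apply it and use the induction hypothesis. We show that the first letters cannot differ.

A word that begins with $\mu$ outputs the top token of $B$ first, while a word that begins with a push covers that token. So if the first letters differ, they are $p$ and $s$. Of the held token and the next input token, $u$ pushes and therefore outputs at least one. Let $a$ be the first of the two that it outputs, and let $b$ be the other. The outputs of $u$ and $v$ agree up to and including $a$, and this common part does not contain $b$. Write the two words, in some order, as $xy$ and $\bar xz$, where $x$ pushes $a$ and holds $b$.

In $y$ no swap occurs before $a$ is output, since the first swap would put $b$ above $a$. Hence $y$ begins with $d\mu$ for some $d\in\cC$, where this $\mu$ outputs $a$. The outputs of both words therefore begin with $\tau a$, where $\tau$ is the output of $d$.

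Now compare $d$ with $z$, starting from the configuration reached by $\bar x$. Both are reduced, $d$ outputs every token that it pushes, and the output of $d$ is again $\tau$, which is a prefix of the output of $z$. By induction $d$ is a prefix of $z$. After $\bar xd$ the token $a$ is still held, and it is the next to be output. So $\bar xz$ begins with
\[
\bar x\,d\,p^j s\,\mu\qquad\text{for some } j\geq0.
\]
If $j=0$ this word has the form \eqref{eq:bad}, and if $j>0$ its suffix $ps\mu$ does. Either way $\bar xz$ is not reduced, a contradiction.
\end{proof}

\begin{thm}\label{thm:bijection}
Each permutation of length $n$ in $\cP$ is the output of exactly one complete reduced word, and this word has $n$ pushes. Hence taking outputs is a bijection from the words of length $3n$ in $\cL$ to the permutations of length $n$ in $\cP$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:exist} gives one such word. A balanced word outputs exactly the tokens that it pushes, so it has $n$ pushes, and by Lemma~\ref{lem:unique} any two such words are prefixes of each other. The second statement follows from Lemma~\ref{lem:translate}.
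\end{proof}

\section{Recognising the language}\label{sec:pda}

We use the standard fact that a language accepted on empty stack by a deterministic pushdown automaton has an unambiguous context-free grammar \cite[Chapter~10]{HU}. Let $\$$ be an end marker.

\begin{prop}\label{prop:pda}
A deterministic pushdown automaton accepts $\cL\$$ on empty stack, and $\cL$ is an unambiguous context-free language.
\end{prop}

\begin{proof}
Call a token in $B$ \emph{fresh} if no swap has occurred after the letter that pushed it. Starting from the initial configuration, $B$ has a fresh top token exactly when the word applied so far ends in $xd$ with $x\in\{p,s\}$ and $d\in\cC$. So a complete word is reduced if and only if it never applies $s\mu$ when $B$ has a fresh top token.

To test this, keep a stack with a bottom marker and one bit for each token in $B$. Keep also a bit $f$ in the state, initially $0$, and update as follows:
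\begin{itemize}
\item on $p$, put the bit $f$ on the stack and then set $f=1$;
\item on $s$, put the bit $0$ on the stack and set $f=1$;
\item on $\mu$, remove the top bit $g$, rejecting if there is none, and replace $f$ by $fg$.
\end{itemize}
Then $f=1$ exactly when $B$ has a fresh top token. This is clear after a push. A token uncovered by $\mu$ is fresh if and only if it was fresh just after being covered ($g=1$) and no swap has occurred since ($f=1$); and if $\mu$ empties $B$ then $g=0$. The automaton rejects if an $s$ read with $f=1$ is followed at once by $\mu$.

The automaton must read $r$ and not $\hat r$. But $\hat r$ is obtained from $r$ by deleting each $\rho$, and replacing each $\lambda$ by $p$ if $A$ was full and by $s$ otherwise. So we also record in the state the number of tokens in $A$ and the previous letter. This lets the automaton translate as it reads, and reject a factor $\rho\mu$, a $\rho$ when $A$ is full, or a $\lambda$ when $A$ is empty. On reading $\$$ it removes the bottom marker, provided that the marker is exposed and $A$ is empty. It accepts exactly $\cL\$$.

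Finally, take an unambiguous grammar for $\cL\$$ and regard $\$$ as a nonterminal whose only production is $\$\to\e$. This is an unambiguous grammar for $\cL$.
\end{proof}

\section{Counting reduced words}\label{sec:gf}

\begin{thm}\label{thm:gf}
Let $c_n$ count the permutations of length $n$ in $\cP$. Put $F=C(2t/C(t))$ and $q=C(t)-1=\frac{1-2t-\sqrt{1-4t}}{2t}$. Then
\[
\sum_{n\geq0}c_nt^n=F-tF^2
=\frac{(1+q)\left(1+5q-q^2-q^3-(1-q)\sqrt{(1-q^2)(1-4q-q^2)}\right)}{8q}.
\]
In particular this series is algebraic.
\end{thm}

\begin{proof}
Give each push weight $t$, and denote the generating function of a set of words by the corresponding italic letter. The set $\cC=\{\e\}\sqcup p\,\cC\mu\,\cC$ is counted by the Catalan series $C=1+tC^2$, and so $1-tC=1/C$.

Let $\cF$ be the set of reduced balanced words; we will see that its series is the $F$ of the statement. Let $\cE$ consist of the nonempty words in $\cF$ whose last push is $p$. By Theorem~\ref{thm:bijection}, $\sum c_nt^n=F-E$. Let $\cF_0\subseteq\cF$ and $\cE_0\subseteq\cE$ consist of the words with no prefix in $\cC s\mu$.

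In a balanced word, a factor $xds\mu$ as in \eqref{eq:bad} ends before the $\mu$ that matches $x$, because $ds\mu$ is balanced. This has two consequences. First, a product of balanced words is reduced if and only if each of them is. Second, for a push $x$ and a balanced word $w$, the word $xw\mu$ is reduced if and only if $w\in\cF_0$. Therefore
\begin{align*}
\cF&=\cF_0\sqcup\cC s\mu\,\cF, & \cF&=\{\e\}\sqcup\cF\{p,s\}\cF_0\,\mu,\\
\cE&=\cE_0\sqcup\cC s\mu\,\cE, & \cE&=\cF p\mu\sqcup\cF\{p,s\}\cE_0\,\mu.
\end{align*}
The factorisations are unique: on the left we cut at the first $s$, and on the right at the push that matches the last letter. The left column gives $F_0=F/C$ and $E_0=E/C$. With $z=2t/C$, the right column becomes
\[
F=1+zF^2,\qquad E=tF+zFE.
\]
The first equation says that $F=C(z)$ and that $1-zF=1/F$. The second then gives $E=tF^2$, which proves the first equality.

For the closed form, substitute $C=1+q$ and $t=q/(1+q)^2$, and write $\Delta=(1-q^2)(1-4q-q^2)$. Then $z=2q/(1+q)^3$ and $1-4z=\Delta/(1+q)^4$, so
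\[
F=\frac{1-\sqrt{1-4z}}{2z}=\frac{(1+q)\left((1+q)^2-\sqrt\Delta\right)}{4q}.
\]
Since $tF^2=\frac12CzF^2=\frac12(1+q)(F-1)$, we obtain
\[
F-tF^2=\frac{1+q}2+\frac{1-q}2F
=\frac{(1+q)\left(4q+(1-q)(1+q)^2-(1-q)\sqrt\Delta\right)}{8q},
\]
and $4q+(1-q)(1+q)^2=1+5q-q^2-q^3$.
\end{proof}

Expanding gives $F=1+2t+6t^2+22t^3+92t^4+422t^5+2068t^6+\cdots$ and
\[
F-tF^2=1+t+2t^2+6t^3+24t^4+114t^5+592t^6+\cdots,
\]
in agreement with \cite{ELR} and \cite[A245233]{OEIS}. The asymptotic formula stated in \cite{ELR} follows by routine singularity analysis.

\begin{cor}
We have
\[
c_n=\frac{\sqrt{25-11\sqrt5}}{2\sqrt{\pi n^3}}\,(2+2\sqrt5)^n\left(1+O(n^{-1})\right),
\]
and in particular $c_n^{1/n}\to2+2\sqrt5$.
\end{cor}

\begin{proof}
The series $q$ has nonnegative coefficients, with $q(0)=0$ and $q(1/4)=1$. So on the disc $|t|<1/4$ it is analytic with $|q|<1$, and it is injective there because $t=q/(1+q)^2$. Hence the only zero of $\Delta$ in this disc is a simple one, where $q$ equals $q_0=\sqrt5-2$ and $t$ equals $t_0=1/(2+2\sqrt5)$. The generating function therefore continues analytically to the disc slit along $[t_0,1/4)$. Near $t_0$ it has the form $g(t)-h(t)\sqrt{1-t/t_0}$, with $g$ and $h$ analytic at $t_0$. For such a function the transfer theorem \cite[Chapter~VI]{FS} gives
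\[
c_n=\frac{t_0^{-n}}{2\sqrt{\pi n^3}}\left(h(t_0)+O(n^{-1})\right).
\]
Using $tq'(t)=q(1+q)/(1-q)$ and $1-q_0^2=4q_0$, we find
\[
h(t_0)=\frac{1-q_0^2}{8q_0}\sqrt{(1-q_0^2)(4+2q_0)\,t_0q'(t_0)}
=q_0\sqrt{5+\sqrt5}=\sqrt{25-11\sqrt5}.\qedhere
\]
\end{proof}

\end{document}
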